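\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mN}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\Z}{\mathbb Z}

\title{\sf A note on the quantum supergravity regime of AdS/CFT at finite $N_c$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been proposed that the large quantum number expansion of loop quantum supergravity is the $1/N_c^2$ expansion of strongly coupled $\mN=4$ super Yang--Mills theory. We test this proposal at all couplings, taking as input the lattice sum formula for the integrated stress tensor multiplet correlator, normalised so that supergravity gives $1+O(N_c^{-2})$. For every $N_c\ge2$, we prove that the correlator is strictly monotonic in the gauge coupling and in $|\theta|$ on the fundamental domain of S-duality, that it is maximal at $\tau=e^{i\pi/3}$, and that it stays below $1-N_c^{-3/2}$. The exponent is optimal, and we find the asymptotically sharp constant. Hence no choice of couplings yields a $1/N_c^2$ expansion around supergravity. An expansion with positive leading term $1-\eta$ can match the correlator if and only if $\eta>0$. The 't~Hooft coupling is then bounded, and the error constant of the expansion diverges at least like $\eta^{-1/3}$ as $\eta\to0$.
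\end{abstract}

\section{Introduction}

In the absence of experiments, the AdS/CFT correspondence \cite{Maldacena} is one of the few sources of quantitative data against which a theory of quantum gravity can be tested. Most tests concern infinitely many colours, where the bulk is classical. A non-perturbative quantisation of gravity should also have something to say about finite $N_c$.

Bodendorfer \cite{Bodendorfer} made a proposal in this direction. He argued that stringy corrections can be dropped by sending the 't~Hooft coupling to infinity at fixed $N_c$, that the remaining theory may be described by loop quantum supergravity \cite{BTT}, and that the large quantum number expansion of the latter is the $1/N_c^2$ expansion of the gauge theory. The argument was qualitative, and no observable was compared.

A suitable observable has since become available. Localisation determines an integral of the four-point function of the stress tensor multiplet \cite{BCPW}, and Dorigoni, Green and Wen gave a formula for it at all $N_c$ and all couplings \cite{DGW,DGWX}. At fixed Yang--Mills coupling, its large $N_c$ expansion contains a term of relative order $N_c^{-3/2}$, which comes from the $R^4$ interaction \cite{CGPWW}. Together with the non-decoupling argument of Green, Ooguri and Schwarz \cite{GOS}, this suggests that a pure supergravity regime does not exist. An asymptotic series at fixed coupling does not, however, control finite $N_c$, or couplings that vary with $N_c$. At finite $N_c$, the coupling dependence has been studied numerically, for instance for two and three colours in \cite{CDP}.

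The purpose of this paper is to settle the question for all $N_c$ and all couplings at once. We determine the range of values of the correlator, locate the coupling at which it comes closest to supergravity, and bound its distance from supergravity on both sides. This gives a necessary and sufficient condition for a large quantum number expansion to match it. The outcome is negative in the regime proposed in \cite{Bodendorfer}, and it identifies the regime in which the proposal can survive. Our results are rigorous consequences of the formula of \cite{DGW,DGWX}, whose status we recall below. The one technical estimate is proved in the appendix.

\section{Quantum supergravity and AdS/CFT at finite $N_c$}

We write $N=N_c$ and consider SU$(N)$ $\mN=4$ super Yang--Mills theory with
\begin{equation}
 \tau=x+iy=\frac{\theta}{2\pi}+\frac{4\pi i}{g_{\rm YM}^2},\qquad \lambda=g_{\rm YM}^2N,\qquad N^2\propto \frac{L^8}{G_{10}} .
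\end{equation}
In ten-dimensional loop quantum supergravity, an edge with quantum number $l$ carries an area proportional to $G_{10}\sqrt{l(l+8)}$. On a fixed graph one therefore has $l\propto N^2$ at large $l$ \cite{Bodendorfer}. For a normalised observable, the proposal predicts a classical value plus corrections of order $1/l\propto N^{-2}$. The classical value is that of supergravity, up to a discretisation error which should vanish as the graph is refined.

The observable we use is
\begin{equation}
 G_N(\tau)=\tfrac14\,y^2(\partial_x^2+\partial_y^2)\,\partial_m^2\log Z_N\big|_{m=0},
 \qquad R_N(\tau)=\frac{4\,G_N(\tau)}{N^2},
\end{equation}
where $Z_N$ is the $S^4$ partition function of the $\mN=2^*$ theory with mass $m$. It equals an integral over cross ratios of the four-point function of the $\mathbf{20'}$ operators \cite{BCPW}. Tree level supergravity gives $G_N=(N^2-1)/4$, that is $R_N=1+O(N^{-2})$. The exact formula \cite[eqs.~(2.2), (2.3)]{DGWX} reads
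\begin{gather}
 G_N(\tau)=\int_0^\infty \Theta(t;\tau)B_N(t)\,dt,\qquad
 \Theta(t;\tau)=\sum_{(m,n)\in\Z^2}e^{-u_{mn}},\qquad u_{mn}=\frac{\pi t|m+n\tau|^2}{y}, \label{eq:input}\\
 \sum_{N\ge1}B_N(t)z^N=\frac{3tz^2\left[(t-3)(3t-1)(t+1)^2-z(t+3)(3t+1)(t-1)^2\right]}{2(1-z)^{3/2}\left[(t+1)^2-(t-1)^2z\right]^{7/2}} . \label{eq:B}
\end{gather}
The lattice sum form was conjectured in \cite{DGW} on the basis of explicit perturbative and instanton computations, and supported further in \cite{CP}. Given this form, the kernel \eqref{eq:B} was derived from the localisation matrix model in \cite{DGWX}. We take \eqref{eq:input} and \eqref{eq:B} as input.

Since $\Theta$ is invariant under SL$(2,\Z)$ and under $\tau\to-\bar\tau$, every coupling is equivalent to one in
\begin{equation}
 \F=\{\tau:\ 0\le x\le\tfrac12,\ |\tau|\ge1\},
\end{equation}
whose corners are $i$ and $\rho=e^{i\pi/3}$. For $\tau\in\F$, the number $\lambda_*=4\pi N/y$ is the smallest 't~Hooft coupling among all duality frames. A primed sum omits $(m,n)=(0,0)$, and $E(\tau)=\sum'(y/\pi)^{3/2}|m+n\tau|^{-3}$ is the Eisenstein series of index $3/2$.

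{\it Our main point is that the gauge theory stays at a distance of at least $N^{-3/2}$ from supergravity, whatever the coupling, and that this distance is too large to be produced by a $1/N^2$ expansion.} The precise statements are as follows.

\begin{theorem}\label{thm}
Let $\tau\in\F$ and $N\ge2$.
\begin{itemize}
\item[(a)] We have $\partial_xR_N>0$ if $0<x<\frac12$, and $\partial_yR_N<0$ if $\tau\ne i,\rho$. The set of values of $R_N$ is exactly $(0,R_N(\rho)]$, and the maximum is attained in $\F$ only at $\rho$.
\item[(b)] The sequence $N^{3/2}(1-R_N(\tau))$ increases strictly with $N$, from the value $1$ at $N=1$ to the limit $\frac34E(\tau)$. In particular, at every coupling,
\begin{equation}\label{eq:gap}
 R_N(\tau)<1-N^{-3/2}.
\end{equation}
The sharp constants $\min_\tau N^{3/2}(1-R_N(\tau))$ increase to
\begin{equation}
 \kappa=\tfrac34E(\rho)=\tfrac92\Big(\tfrac{\sqrt3}{2\pi}\Big)^{3/2}\zeta(\tfrac32)\,L(\tfrac32,\chi_{-3})\approx1.2 .
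\end{equation}
\item[(c)] With $\mu=\min(1,4\pi/\lambda_*)$, we have uniformly in $N$ and $\tau$
\begin{equation}\label{eq:twosided}
 \tfrac1{27}\,\mu^{3/2}<1-R_N(\tau)<3\,\mu^{3/2}.
\end{equation}
\end{itemize}
\end{theorem}

To compare with a bulk theory, we allow the coupling to be chosen freely for each $N$. We call a sequence of predictions $P_N$ \emph{admissible} if there are $\tau_N\in\F$ with $R_N(\tau_N)=P_N$ for all large $N$.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(a)] Let $P_N=1-\eta+o(N^{-3/2})$ with $\eta<1$. This covers every expansion in $1/l\propto N^{-2}$ with positive leading term, also one with logarithms in the corrections. Then $P_N$ is admissible if and only if $\eta>0$. In that case
\[ \limsup_{N\to\infty}\lambda_*(\tau_N)\le4\pi(3/\eta)^{2/3}. \]
\item[(b)] Let $C\ge2$, and suppose that $|R_N(\tau_N)-(1-\eta)|\le CN^{-2}$ for all $N\ge C^2$. Then
\begin{equation}\label{eq:tradeoff}
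 \eta\,C^3>\tfrac1{20}.
\end{equation}
The power of $C$ is optimal: for every $0<\eta<1$ there are couplings for which the hypothesis holds with $\eta C^3=16$.
\end{itemize}
\end{corollary}

Part (a) excludes an expansion around supergravity itself, and any expansion around a positive value at diverging $\lambda_*$. Part (b) shows that refining the graph does not help. If the discretisation error $\eta$ tends to zero, the constant that controls the quantum corrections must diverge.

The kernel $B_N$ changes sign, so that inequalities for $\Theta$ do not carry over to $G_N$. Our strategy is to find a representation with a positive kernel. The function which it multiplies is
\begin{equation}\label{eq:Psi}
 \Psi(t;\tau)=t\,\partial_t\big(\sqrt t\,\Theta\big)=\tfrac12\sqrt t\,(1-\omega),\qquad
 \omega(t;\tau)={\sum}'(2u_{mn}-1)e^{-u_{mn}} .
\end{equation}

\begin{lemma}\label{lem}
Let $t>1$ and $\tau\in\F$.
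\begin{itemize}
\item[(a)] $\partial_x\Psi>0$ if $0<x<\frac12$, and $\partial_y\Psi<0$ if $\tau\ne i,\rho$. Moreover, $\Psi\to0$ as $y\to\infty$.
\item[(b)] $0<\omega<1$. If $t\le y$, then $\omega>0.45$.
\end{itemize}
\end{lemma}

The lemma is proved in the appendix, where we also explain which parts of it were known.

\begin{proof}[Proof of Theorem \ref{thm}]
\emph{A positive kernel.} Put $Q=(t+1)^2-(t-1)^2z$ and define $K_N(t)$ by
\begin{equation}\label{eq:K}
 \sum_{N\ge1}K_N(t)z^N=\frac{6z^2\,t^{3/2}(t^2-1)}{(1-z)^{3/2}\,Q^{5/2}} .
\end{equation}
One has
\[
 (7t^2-3)Q-5t(t^2-1)\partial_tQ=-(t-3)(3t-1)(t+1)^2+z(t+3)(3t+1)(t-1)^2 ,
\]
so comparison with \eqref{eq:B} gives $B_N=-\frac12\sqrt t\,K_N'$. Also $K_N(1)=0$, and $K_N=O(t^{-3/2})$ at infinity. We fold \eqref{eq:input} onto $t>1$, using $\Theta(1/t)=t\,\Theta(t)$ and $B_N(1/t)=tB_N(t)$, and integrate by parts. The result is
\begin{equation}\label{eq:rep}
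 G_N(\tau)=\int_1^\infty\Psi\,K_N\,\frac{dt}t=\int_1^\infty(1-\omega)\,K_N\,\frac{dt}{2\sqrt t}.
\end{equation}

Define $h_r$ by $\sum_r h_rz^r=z(1-z)^{-3/2}$. Thus $h_r=0$ for $r\le0$, and
\begin{equation}
 h_r=\frac{\Gamma(r+\frac12)}{\Gamma(\frac32)\Gamma(r)},\qquad \frac{h_{r+1}}{h_r}=1+\frac1{2r}\qquad(r\ge1).
\end{equation}
It follows that $h_r/r$ decreases, while $h_r/\sqrt r$ increases strictly from $1$ to $1/\Gamma(\frac32)$. With $w=(t-1)/(t+1)$, the binomial expansion of \eqref{eq:K} gives
\begin{equation}\label{eq:S}
 K_N=\tfrac3{16}\big(t-t^{-1}\big)h_NS_N,\qquad
 S_N=\sum_{j\ge0}\nu_j\frac{h_{N-1-j}}{h_N},\qquad
 \nu_j=(1-w^2)^{5/2}\frac{(5/2)_j}{j!}w^{2j}.
\end{equation}
The $\nu_j$ form a probability distribution with mean $5(t-1)^2/8t$. In particular, $K_N>0$ for $t>1$ and $N\ge2$.

\emph{Part (a).} The $\tau$-derivatives of $\Psi$ decay exponentially in $t$, locally uniformly in $\tau$. We may therefore differentiate \eqref{eq:rep} under the integral, and Lemma \ref{lem}(a) gives the two signs. Any point of $\F$ can be joined to $\rho$ by moving right to $x=\frac12$ and then down, so $\rho$ is the unique maximum. By Lemma \ref{lem} and dominated convergence, $G_N$ is positive and tends to $0$ as $y\to\infty$. Continuity gives the range.

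\emph{Part (b).} Since $dt/(2\sqrt t)=(1+w)(1-w^2)^{-3/2}dw$,
\[
 \sum_Nz^N\!\int_1^\infty\! K_N\frac{dt}{2\sqrt t}
 =\frac{3z^2}{4(1-z)^{3/2}}\int_0^1\frac{(w+w^2)\,dw}{(1-zw^2)^{5/2}}
 =\frac{z(1+z)}{4(1-z)^3}-\frac{z}{4(1-z)^{3/2}} .
\]
The coefficient of $z^N$ is $(N^2-h_N)/4$, in agreement with \cite[eq.~(2.15)]{DGWX}. Inserting this into \eqref{eq:rep}, we obtain the exact formula
\begin{equation}\label{eq:master}
 N^{3/2}\big(1-R_N(\tau)\big)=\frac{h_N}{\sqrt N}\left[1+\frac38\int_1^\infty\omega(t;\tau)\,\big(t^{1/2}-t^{-3/2}\big)\,S_N(t)\,dt\right].
\end{equation}
For $N\ge j+2$, the ratio $h_{N-1-j}/h_N=\prod_{r=N-1-j}^{N-1}\frac{2r}{2r+1}$ increases to $1$ with $N$, and it vanishes for smaller $N$. Hence $S_N$ increases from $S_1=0$ to $1$. As $\omega>0$, the right hand side of \eqref{eq:master} increases strictly, starting from $1$.

For the limit, we use monotone convergence and integrate by parts, with $\omega=-2\sqrt t\,\partial_t[\sqrt t(\Theta-1)]$. The bracket in \eqref{eq:master} tends to
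\[
 \frac34\left[\frac43+\int_1^\infty(\Theta-1)\big(t^{1/2}+t^{-3/2}\big)dt\right]
 =\frac34\int_0^\infty(\Theta-1)\,t^{1/2}dt=\tfrac34\,\Gamma(\tfrac32)\,E(\tau),
\]
where the first equality uses $\Theta(1/t)=t\Theta(t)$. The limit is thus $\frac34E(\tau)$, which reproduces the $R^4$ coefficient of \cite{CGPWW}. The claim about the minimum follows from (a) and the classical identity $\sum'|m+n\rho|^{-2s}=6\zeta(s)L(s,\chi_{-3})$.

\emph{Part (c).} Note that $\mu=\min(1,y/N)$. On $\F$ we have $|m+n\tau|^2\ge m^2-|mn|+n^2\ge\frac34\max(m^2,n^2)$, and there are $8r$ lattice points with $\max(|m|,|n|)=r$. Therefore
\[ \tfrac34E(\tau)\le\tfrac34\big(\tfrac{4y}{3\pi}\big)^{3/2}\,8\zeta(2)<3y^{3/2}. \]
Together with (b) and $R_N>0$, this is the upper bound.

For the lower bound put $T=\min(y,N)$. If $T\le1$, it follows from \eqref{eq:gap}. Otherwise, let $1<t\le T$ and $v=1-1/N\in[\frac12,1)$. Since $h_r\ge(r/N)h_N$ for all integers $r\le N$, and $(t-1)^2/t\le Nv^2$, equation \eqref{eq:S} gives
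\[
 S_N\ge v-\frac{5(t-1)^2}{8tN}\ge v-\tfrac58v^2>\tfrac13 .
\]
With Lemma \ref{lem}(b), equation \eqref{eq:master} yields
\[
 N^{3/2}(1-R_N)\ge1+\tfrac38\cdot0.45\cdot\tfrac13\,\big(\tfrac23T^{3/2}-\tfrac83\big)=0.85+\tfrac3{80}T^{3/2}>\tfrac1{27}T^{3/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) If $\eta\le0$, then $P_N$ violates \eqref{eq:gap} for large $N$. If $0<\eta<1$, then $P_N\in(0,R_N(\rho)]$ for large $N$, because $R_N(\rho)\to1$. So $P_N$ is admissible by Theorem \ref{thm}(a). The bound on $\lambda_*$ follows from the upper bound in \eqref{eq:twosided}.

(b) By \eqref{eq:gap}, $\eta>(\sqrt N-C)/N^2$ for all $N\ge C^2$. The choice $N=\lceil4C^2\rceil\le\frac{17}4C^2$ gives $\eta C^3>16/289>1/20$.

Conversely, choose $\tau_N$ with $R_N(\tau_N)=\min(1-\eta,R_N(\rho))$. Since $\kappa<2$, this differs from $1-\eta$ by at most $\max(0,2N^{-3/2}-\eta)$. That expression vanishes unless $\sqrt N<(2/\eta)^{1/3}$, so it is bounded by $CN^{-2}$ with $C=2(2/\eta)^{1/3}$.
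\end{proof}

\section{Comments}

The limit $\lambda\to\infty$ at fixed $N$, which was the starting point of \cite{Bodendorfer}, can now be described explicitly for this observable. If $\theta/2\pi$ is rational, S-duality maps it to weak coupling, as is well known, and $R_N\to0$. For almost every $\theta$, the ray $y\to0$ is dense in the modular surface \cite{Artin}. Every point of $[0,R_N(\rho)]$ is then a limit point of $R_N$, and there is no limit. The closest approach to supergravity occurs at the finite coupling $\rho$.

The gap is appreciable for a small number of colours. Equation \eqref{eq:master} gives $G_N<(N^2-h_N)/4$. For three colours, this means $G_3<57/32$ at every coupling, more than ten percent below the tree level value $2$.

Since \eqref{eq:gap} holds pointwise, it also holds for any average over couplings, even with a probability measure that depends on $N$. For example, the SL$(2,\Z)$ average of Collier and Perlmutter \cite{CP} is $\langle R_N\rangle=1-1/N$. It approaches supergravity, but not at the rate $N^{-2}$.

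Related statements have appeared in the conformal bootstrap. Beem, Rastelli and van Rees conjectured that the extremal four-point function is realised at one of the two self-dual couplings \cite{BRvR}. For $N=2,3$, the numerical bound of \cite{CDP} on the lowest unprotected dimension peaks at $\rho$. It stays below the general bound, which Alday and Chester associate with pure AdS$_5$ supergravity \cite{AC}. Theorem \ref{thm} establishes the analogous statements analytically and for all $N$, but only for the integrated correlator.

We have not computed a correlator in loop quantum supergravity, and we do not exclude that theory as a bulk description. Corollary \ref{cor} constrains any such computation, whatever the dynamics. If its leading term is supergravity, it must produce a negative correction of size at least $l^{-3/4}$ in order to match the gauge theory. The three-dimensional case, also mentioned in \cite{Bodendorfer}, is not addressed by our argument.

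The following interpretation of the surviving case is heuristic and was not used above. Take a graph with $n$ edges per AdS radius, so that $n^8l\sim N^2$; an intermediate discretisation scale of this kind is also used in \cite{HanHung}. If the edges have the size of the string length, then $n\sim\lambda^{1/4}$ and $l\sim g_s^{-2}$. A fixed graph now corresponds to fixed $\lambda$, and large $l$ to the 't~Hooft expansion. A discretisation error $\eta\sim n^{-6}$ with relative corrections $1/l$ gives $C\sim n^2$, which saturates the scaling \eqref{eq:tradeoff}. The area gap $l\ge1$ would play the role of the bound $y\ge\sqrt3/2$ on $\F$.

\section{Conclusion}

Starting from the lattice sum formula, we have shown that the integrated correlator of $\mN=4$ super Yang--Mills theory is, for every number of colours, closest to supergravity at $\tau=e^{i\pi/3}$. Even there it misses supergravity by between $N_c^{-3/2}$ and $\kappa N_c^{-3/2}$. The identification of the large quantum number expansion with a $1/N_c^2$ expansion at infinite 't~Hooft coupling therefore fails. It remains possible at bounded 't~Hooft coupling, where the graph has to carry physical information about the string scale. Whether the dynamics of loop quantum supergravity realises this possibility is open.

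\appendix
\section{Monotonicity of $\Psi$}

Montgomery proved the analogue of Lemma \ref{lem}(a) for $\Theta$ itself \cite{Montgomery}, and Steps 3 and 4 below follow his strategy. Luo and Wei proved the horizontal monotonicity of $\Psi$ and its maximality at $\rho$ \cite{LW}; the inequality $\Psi\ge0$ appears in \cite{LW2}. The location of the maximum in Theorem \ref{thm} can also be deduced from \cite{LW} once \eqref{eq:rep} is known. Step 1 is analogous to a result of Deng and Luo for $\Theta$ \cite{DL}. The sign of $\partial_y\Psi$ on all of $\F$ and the heat kernel argument in Step 2 are new as far as we know. We give a complete proof.

Fix $t>1$, let $y\ge\sqrt3/2$, and put $a=\pi yt$ and $b=\pi y/t$. Then $a>b$, $ab\ge3\pi^2/4$ and $a+b\ge\sqrt3\,\pi$. Poisson summation in $m$ gives
\[ \sqrt t\,\Theta=\sqrt y\sum_{n,k\in\Z}e^{-an^2-bk^2}\cos2\pi nkx . \]
Differentiating, we find
\begin{align}
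 \Psi&=-\sqrt y\sum_{n,k\in\Z}(an^2-bk^2)\,e^{-an^2-bk^2}\cos2\pi nkx, \label{eq:four}\\
 M:=\sqrt y\,\partial_y\Psi&=\sum_{n,k\in\Z}T_{nk}\cos2\pi nkx,\qquad
 T_{nk}=(an^2-bk^2)\big(an^2+bk^2-\tfrac32\big)e^{-an^2-bk^2}. \label{eq:M}
\end{align}
In particular, $\Psi$ and $\partial_x\Psi$ tend to $0$ as $y\to\infty$. We use repeatedly that $|\sin2\pi rx|\le r\sin2\pi x$ for $0<x<\frac12$ and integers $r\ge1$.

\medskip\noindent
{\bf Step 1.} \emph{If $b\ge\frac74$ and $0<x<\frac12$, then $\partial_xM<0$ and $\partial_x\Psi>0$.}

We have $\partial_xM=-8\pi\sum_{n,k\ge1}nk\,T_{nk}\sin2\pi nkx$ and $T_{11}>0$. It suffices to show
\begin{equation}\label{eq:dom}
 \sum_{n\ge2}n^4T_{nn}+\sum_{1\le n<k}n^2k^2\,|T_{nk}+T_{kn}|<T_{11}.
\end{equation}
For $n<k$, put $\delta=a-b$, $d=k^2-n^2$ and $\sigma=an^2+bk^2-\frac32>1$. Then
\[
 T_{nk}+T_{kn}=\sigma e^{-an^2-bk^2}\big[\delta(n^2+k^2r)-db(1-r)\big],\qquad r=(1+d\delta/\sigma)e^{-d\delta}.
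\]
Since $0<r\le1$, $1-r\le d\delta$ and $n^2+k^2\le d^2b$, the bracket is a difference of two numbers in $[0,\delta d^2b]$. Let $j=n^2+k^2$ and $\epsilon=(n^2-1)a+(k^2-1)b\ge(j-2)b$. As $a+b-\frac32>3.9$,
\[
 n^2k^2|T_{nk}+T_{kn}|/T_{11}\le n^2k^2d^2\;b\,(1+\epsilon/3.9)\,e^{-\epsilon}.
\]
The right hand side only increases if we replace $\epsilon$ by $(j-2)b$, and then $b$ by $\frac74$. For $(n,k)=(1,2)$ this gives $63\,(1+5.25/3.9)\,e^{-5.25}<0.78$.

All other terms have $j\ge8$. Here we use $n^2k^2d^2\le j^4/16$, which follows from $(2nk)^2+d^2=j^2$. The diagonal terms obey the resulting bound as well, because $n^4T_{nn}/T_{11}\le n^6(1+\epsilon/3.9)e^{-\epsilon}$ and $n^6\le j^4/16$. There are at most $\sqrt{j/2}\le j/4$ pairs $n\le k$ for each $j$, and $1+\frac74(j-2)/3.9\le j/2$. These terms thus contribute at most
\[
 \frac7{512}\sum_{j\ge8}j^6e^{-7(j-2)/4}<\frac{0.1}{1-0.36}<0.16 .
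\]
This proves \eqref{eq:dom}. The condition $b\ge\frac74$ persists as $y$ grows, so integrating $\partial_y\partial_x\Psi<0$ up to $y=\infty$ gives $\partial_x\Psi>0$.

\medskip\noindent
{\bf Step 2.} \emph{If $b\le\frac74$ and $0<x<\frac12$, then $\partial_x\Psi>0$.}

Now $a\ge3\pi^2/7>4.2$. By \eqref{eq:four},
\begin{equation}\label{eq:dx}
 \frac{\partial_x\Psi}{8\pi\sqrt y\,\sin2\pi x}=\sum_{n,k\ge1}nk\,\frac{\sin2\pi nkx}{\sin2\pi x}\,(an^2-bk^2)\,e^{-an^2-bk^2}.
\end{equation}
The terms with $n=1$ sum to $e^{-a-b}[(a-b)H+b\,\partial_bH]$, where
\[
 H=\sum_{k\ge1}k\,\frac{\sin2\pi kx}{\sin2\pi x}\,e^{-b(k^2-1)}
\]
is $2\pi^2$ times the heat kernel of the unit sphere $S^3$ at time $b$ and distance $2\pi x$. On a compact three-manifold of non-negative Ricci curvature, the heat kernel $\mathcal K$ at time $b$ and distance $s$ satisfies $b\,\partial_b\mathcal K\ge-\frac32\mathcal K$ \cite{LiYau} and $\mathcal K\ge(4\pi b)^{-3/2}e^{-s^2/4b}$ \cite{CheegerYau}. Since $\pi^2x^2/b\le a/3$, the terms with $n=1$ contribute at least
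\[
 e^{-a-b}\big(a-b-\tfrac32\big)\tfrac{\sqrt\pi}4\,b^{-3/2}e^{-a/3}>0.07\,b^{-3/2}e^{-4a/3}.
\]
For the remaining terms, $s(1+s)\le3e^{s/2}$ gives
\[
 \sum_{k\ge1}k^2(1+bk^2)e^{-bk^2}\le\frac3b\sum_{k\ge1}e^{-bk^2/2}\le4b^{-3/2}.
\]
As $an^2+bk^2\le an^2(1+bk^2)$, the terms with $n\ge2$ are bounded in absolute value by
\[ 4b^{-3/2}\sum_{n\ge2}an^4e^{-an^2}\le68\,a\,b^{-3/2}e^{-4a}. \]
Finally, $68\,a\,e^{-8a/3}<0.004$ for $a\ge4.2$, so \eqref{eq:dx} is positive.

\medskip\noindent
{\bf Step 3.} \emph{On the arc $|\tau|=1$ of $\F$, $\partial_y\Psi$ vanishes at $i$ and $\rho$ and is negative in between.}

Invariance under $\tau\to1/\bar\tau$ gives $x\,\partial_x\Psi+y\,\partial_y\Psi=0$ on the arc. Steps 1 and 2 give the sign. At the end points, $\partial_x\Psi=0$ by reflection symmetry.

\medskip\noindent
{\bf Step 4.} \emph{If $\tau\in\F$, $|\tau|>1$ and $b\le\frac74$, then $\partial_y\Psi<0$.}

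The vertical segment from the arc to $\tau$ lies in the region $b\le\frac74$. By Step 3, it suffices to show $\partial_y(y^2\partial_y\Psi)<0$ there. Put $\alpha=\pi t/y=\pi^2/b>5.6$ and $\psi(u)=(u-\frac12)e^{-u}$, so that $\Psi=\sqrt t\,[\frac12-\sum'\psi(u_{mn})]$. On $\F$, every $u=u_{mn}$ in this sum is at least $\alpha$. With $D=y\partial_y$ we have $D^2u=u$ and $Du+u=2an^2\le2u$, and so
\[
 \partial_y\big(y^2\partial_y\psi(u)\big)=\big(u-\tfrac52\big)(Du)^2e^{-u}-2an^2\big(u-\tfrac32\big)e^{-u}.
\]
We sum over one vector from each pair $\pm(m,n)$. The first term is non-negative, and we keep it only for $(m,n)=(1,0)$. The sum is then at least
\begin{equation}\label{eq:conv}
 \alpha^2\big(\alpha-\tfrac52\big)e^{-\alpha}-2\sum_{n\ge1,\,m\in\Z}u\big(u-\tfrac32\big)e^{-u}.
\end{equation}
The summand decreases for $u\ge3$. On $\F$ we have $u\ge j\alpha$, where $j=m^2+n^2$ for $m\ge0$ and $j=m^2+mn+n^2$ for $m<0$. The value $j=1$ occurs twice and $j=2$ once. A value $j\ge3$ occurs at most $2j$ times, since $n^2\le4j/3$ and each $n$ admits at most three $m$. Hence \eqref{eq:conv}, divided by $\alpha e^{-\alpha}$, is at least
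\[
 \alpha^2-\tfrac{13}2\alpha+6-8\alpha e^{-\alpha}-4\alpha\sum_{j\ge3}j^3e^{-(j-1)\alpha}.
\]
This increases for $\alpha\ge5.6$, and at $\alpha=5.6$ it exceeds $0.96-0.17-0.01>0$.

\medskip\noindent
{\bf Step 5.} \emph{If $x=0$ and $y>1$, then $\partial_y\Psi<0$.}

Let $p(u)=u(u-\frac32)$, $\vartheta(s)=\sum_{n\in\Z}e^{-sn^2}$ and $V(s)=\vartheta(s)^{-1}\sum_{n\in\Z}p(sn^2)e^{-sn^2}$. Equation \eqref{eq:M} becomes $M=\vartheta(a)\vartheta(b)[V(a)-V(b)]$. The function $f=s^{1/4}\vartheta$ is invariant under $s\to\pi^2/s$, and $V=f^{-1}(s\partial_s)^2f-\frac1{16}$. So $V(s)=V(\pi^2/s)$ and $V'(\pi)=0$. Since $a>\max(b,\pi^2/b)\ge\pi$, it is enough to show that $V$ decreases strictly on $[\pi,\infty)$.

With $q(u)=p(u)-p'(u)=(u-3)(u-\frac12)$ and $j=n^2+k^2$,
\[
 U:=e^s\vartheta^2V'=\sum_{n\ne0,\;k\in\Z}\big[k^2p(sn^2)-n^2q(sn^2)\big]e^{-(j-1)s}.
\]
The terms with $j=1,2$ contribute $-(4s-7)(1+2e^{-s})<-5$ to $U'$. For $u\ge\pi$ we have $0\le p,q\le u^2$ and $0\le p',q'\le2u$. The derivative of any other term is therefore at most $j^3[2s+(j-1)s^2]e^{-(j-1)s}\le j^4s^2e^{-(j-1)s}$. There are at most $4\sqrt j\le2j$ such terms for each $j\ge4$, and so
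\[
 U'<-5+2\pi^2\sum_{j\ge4}j^5e^{-(j-1)\pi}<-5+2<0 .
\]
As $U(\pi)=0$, we conclude that $V'<0$ for $s>\pi$.

\medskip\noindent
{\bf Step 6.} \emph{If $\tau\in\F\setminus\{i,\rho\}$ and $b\ge\frac74$, then $\partial_y\Psi<0$.}

If $\tau$ lies on the arc or on the imaginary axis, this is Step 3 or Step 5. Otherwise, move horizontally to the left until one of the two is reached. Along the way $b$ is constant, and $M$ increases strictly by Step 1. At the end point $M\le0$, so $M<0$ at $\tau$. This completes the proof of Lemma \ref{lem}(a).

\medskip\noindent
{\bf Step 7.} \emph{Proof of Lemma \ref{lem}(b).}

By part (a), $\Psi$ decreases to $0$ as $y\to\infty$. Hence $\Psi>0$, which means $\omega<1$. In the sum for $\omega$, the terms with $n\ne0$ are positive, because $u_{mn}\ge a>\frac12$. If $t\ge y$, the terms with $n=0$ are positive as well. If $s=t/y\le1$, Poisson summation shows that they add up to
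\[
 1-4\pi s^{-3/2}\sum_{k\ge1}k^2e^{-\pi k^2/s}\;\ge\;1-4\pi\sum_{k\ge1}k^2e^{-\pi k^2}\;>\;0.45 ,
\]
since $s^{-3/2}e^{-\pi k^2/s}$ increases on $(0,1]$. \qed

\end{document}
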